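\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\mfI}{\mathfrak{I}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Stationary distributions of the stochastic six vertex model]
{A short classification of the stationary distributions of the stochastic six vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lin's classification of the stationary distributions of the stochastic six vertex (S6V) model, both in the fixed frame and in the frame moving at speed $1$. Both results follow from one comparison principle: two extremal stationary distributions that carry the same current are ordered. We prove the principle by following discrepancies backward and counting sign changes. The translation invariant case is not needed as an input.
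\end{abstract}
\maketitle

\section{Introduction}
A conservative particle system on $\ZZ$ usually has a family of translation invariant stationary distributions indexed by the density. The hard part of a classification is to decide what else is stationary. For the stochastic six vertex (S6V) model this was settled by Lin \cite{Lin23}. The purpose of this paper is to give a simpler proof, in which stationary distributions are compared through their currents.

\subsection{The S6V model}
Fix $b_1,b_2\in(0,1)$. In the S6V model \cite{GS92,BCG16}, each edge of $\ZZ^2$ is empty or carries one line. A vertex receives lines from below and from the left, and sends the same number of lines up and to the right. A single line goes straight with probability $b_1$ if it comes from below, and with probability $b_2$ if it comes from the left. Otherwise it turns.

Let $\eta_t(x)$ be the number of lines that enter the vertex $(x,t)$ from below, and $K_t(x)$ the number that leave it to the right. We regard $\eta_t\in\{0,1\}^\ZZ$ as a particle configuration at time $t$. Set
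\[
p(0,0)=0,\qquad p(1,0)=1-b_1,\qquad p(0,1)=b_2,\qquad p(1,1)=1 .
\]

\begin{defin}[S6V model and shifted S6V model]
Let the $U_t(x)$ be i.i.d.\ uniform on $(0,1)$ and independent of $\eta_0$. The S6V model is the Markov chain $(\eta_t)$ given by
\begin{equation}\label{eq:rule}
K_t(x)=\one\big\{U_t(x)<p\big(\eta_t(x),K_t(x-1)\big)\big\},\qquad
\eta_{t+1}(x)=\eta_t(x)+K_t(x-1)-K_t(x).
\end{equation}
The shifted S6V model is the chain $(\tau^t\eta_t)$, where $(\tau\eta)(x)=\eta(x+1)$.
\end{defin}

We check in Section \ref{sec:infinite} that \eqref{eq:rule} has a unique solution on the whole line.

\subsection{Main results}
Let $\II$ and $\mfI$ be the sets of stationary distributions of the S6V model and of the shifted S6V model. Let $\II_e$ and $\mfI_e$ be their sets of extreme points. Put $\mu_\rho=\bigotimes_\ZZ\Ber(\rho)$.

\begin{theorem}\label{thm:fixed}
$\II_e=\{\mu_\rho\}_{\rho\in[0,1]}$.
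\end{theorem}

For the moving frame, let $q=b_1/b_2$ and
\[
\mu_*=\bigotimes_{x\in\ZZ}\Ber(r_x),\qquad r_x=\frac{q^{-x}}{1+q^{-x}} .
\]
If $q>1$, then $\mu_*$ is carried by the countable set $A=\bigcup_{n\in\ZZ}A_n$, where
\[
A_n=\Big\{\eta:\ n+\sum_{x\le0}\big(1-\eta(x)\big)=\sum_{x\ge1}\eta(x)<\infty\Big\},
\]
and it gives positive mass to every point of $A$. If $q<1$, the same holds with $1-\eta$ in place of $\eta$ in the definition of $A_n$. The \emph{blocking measures} are $\mu_{(n)}=\mu_*(\,\cdot\mid A_n)$.

\begin{theorem}\label{thm:moving}
If $q\ne1$, then $\mfI_e=\{\mu_\rho\}_{\rho\in[0,1]}\cup\{\mu_{(n)}\}_{n\in\ZZ}$. If $q=1$, then $\mfI_e=\{\mu_\rho\}_{\rho\in[0,1]}$.
\end{theorem}

\begin{remark}
These are the main results of \cite{Lin23}, namely Theorems 1.3 and 1.5 there, together with the case $q=1$ noted in Remark 1.7 there. Lin also gives extensions to higher spin by fusion, which we do not revisit.
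\end{remark}

\subsection{The proof idea}
Run two copies of the model with the same uniform variables, in a jointly stationary and ergodic way. The edges where the copies differ are called discrepancies, and each has a sign. Discrepancies are never created, and two of opposite signs annihilate with positive probability when they collide. Since an edge holds at most one discrepancy, the total collision rate on the whole line is finite. Hence, far from the origin, opposite signs are rarely close to each other.

Suppose that the two copies carry the same current and that collisions do occur. The losses must be replaced from infinity, and equality of the currents forces both signs to arrive from the same side. Discrepancies keep their order as long as they do not collide. So the sign changes seen among the arrivals at one location must also be seen, at no smaller rate, at every location further out. This is impossible, because far out opposite signs are rarely close. Thus there are no collisions, and the copies are ordered (Proposition \ref{prop:compare}).

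In the fixed frame, ordered copies with the same current coincide. The measures $\mu_\rho$ realize every possible current, and Theorem \ref{thm:fixed} follows. In the moving frame we compare a measure with its shift. If the two differ, then the current vanishes, and the Borel--Cantelli lemma puts the measure on the countable set $A$.

\subsection{Related literature}
Aggarwal \cite{Agg20} classified the translation invariant elements of $\II$, using a coupling built from the multi-class model. Lin's proof starts from that classification. Following Bramson, Liggett and Mountford \cite{BLM02}, it then shows that a stationary process and its shift have $o(n)$ discrepancies in a space-time box of size $n$. This takes a convergence statement that is uniform in the density and a large deviation bound for second-class particles. A monotonicity property of the current and a further ordering argument for blocking measures complete the proof. None of these steps is needed here. For a related classification in multilane exclusion, see \cite{ABBS21}.

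Several ideas below are borrowed. Extremal stationary couplings, the counting of sign changes and the comparison of a measure with its shift go back to Liggett's work on the exclusion process \cite{Lig76}. His count uses the fact that opposite discrepancies cannot pass each other, which fails for our coupling when $b_1+b_2>1$; see \cite{DH26} for related failures of monotonicity. The use of discrepancies that survive forever and keep their order comes from the argument of Ekhaus and Gray, as applied to queues in series by Mountford and Prabhakar \cite{MP95}. We run that argument backward, towards spatial infinity. Lemma \ref{lem:square} has counterparts in \cite{BLM02,Agg20,Lin23}. The limits of the density and the balance relation in Section \ref{sec:moving} are obtained as in \cite[Section 7]{Lin23}. The one-vertex identities in Appendix \ref{sec:product} are from \cite{Agg18} and \cite[Lemma 6.1]{Lin23}.

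We use no result from these papers. Besides textbook probability, we rely only on the following standard facts about a Markov chain on a compact metric space \cite[Chapter 4]{BH22}: a stationary distribution is extremal if and only if the stationary chain is ergodic, and every stationary distribution is a mixture of extremal ones.

\subsection*{Outline}
Section \ref{sec:pre} sets up the coupling, and Section \ref{sec:compare} proves the comparison principle. Theorems \ref{thm:fixed} and \ref{thm:moving} are deduced in Sections \ref{sec:fixed} and \ref{sec:moving}. Appendix \ref{sec:product} verifies that $\mu_\rho$ and $\mu_*$ are stationary.

\subsection*{Notations}
We put $c=\min(b_1,b_2,1-b_1,1-b_2)>0$. The letter $s\in\{0,1\}$ denotes the speed of the frame. In Sections \ref{sec:pre} and \ref{sec:compare}, a stationary distribution means an element of $\II$ if $s=0$ and of $\mfI$ if $s=1$.

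\section{Preliminaries}\label{sec:pre}

\subsection{The dynamics on the whole line}\label{sec:infinite}
Call $x$ a \emph{reset point} at time $t$ if the formula for $K_t(x)$ in \eqref{eq:rule} gives the same value for both values of $K_t(x-1)$. That value is then $\eta_t(x)$. Given $\eta_t$, the sites are reset points independently, each with probability $1-b_1$ or $1-b_2$. So there are almost surely reset points arbitrarily far to the left, and \eqref{eq:rule} has exactly one solution. This is the process of \cite{Agg20,Lin23}: no line arrives at a leftmost particle, and the occupied reset points are the particles that jump whatever happens to their left.

If we start the recursion at a site $x_0$ from an arbitrary value of $K_t(x_0)$, the result is correct to the right of $x_0+n$ with probability at least $1-(1-c)^n$. In particular the chain is Feller, and so is the chain of two copies driven by the same uniform variables.

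The \emph{current} of a stationary distribution $\nu$ is
\begin{equation}\label{eq:current}
J(\nu)=\EE^\nu\big[K_0(z)-s\,\eta_0(z)\big].
\end{equation}
It does not depend on $z$. To see this, take expectations in the second equation of \eqref{eq:rule} and use $\EE^\nu[\eta_1(z)]=\EE^\nu[\eta_0(z-s)]$.

\subsection{The coupling}

\begin{lemma}\label{lem:coupling}
Let $\nu,\nu'$ be extremal stationary distributions. There is a process $(\eta_t,\xi_t,U_t)_{t\in\ZZ}$ with $\eta_0\sim\nu$ and $\xi_0\sim\nu'$ such that:
\begin{enumerate}
\item $\eta$ and $\xi$ both obey \eqref{eq:rule} with the i.i.d.\ uniform variables $U$, and $(U_{t'})_{t'\ge t}$ is independent of $(\eta_t,\xi_t)$ for every $t$;
\item the law of the process is invariant and ergodic under the translation of $\ZZ^2$ by $(s,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the stationary distributions of the chain $(\tau^{st}\eta_t,\tau^{st}\xi_t)$ that have marginals $\nu$ and $\nu'$. By the Feller property they form a compact convex set, which contains every Ces\`aro limit point of the chain started from $\nu\otimes\nu'$. Let $\lambda$ be an extreme point of this set. As $\nu$ and $\nu'$ are extremal, $\lambda$ is extremal among all stationary distributions of that chain. The stationary distributions of $(\tau^{st}\eta_t,\tau^{st}\xi_t,\tau^{st}U_t)$ are exactly those of the pair, multiplied by the law of $U_0$. The one that comes from $\lambda$ is therefore extremal, hence ergodic. Take its two-sided extension.
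\end{proof}

For an edge $e$, let $\Delta(e)\in\{-1,0,1\}$ be its number of lines in the first copy minus that in the second. If $\Delta(e)\neq0$, we call $e$ a \emph{discrepancy} of sign $\Delta(e)$. A vertex is a \emph{collision} if its two incoming edges are discrepancies of opposite signs.

\begin{lemma}\label{lem:local}
Fix the inputs of both copies at a vertex.
\begin{enumerate}
\item If the vertex is not a collision, then as many discrepancies leave it as enter it, with the same sign. If at least one enters, then each outgoing edge is a discrepancy with probability at least $c$.
\item If the vertex is a collision, then no discrepancy leaves it with probability $\kappa:=1-|1-b_1-b_2|>0$. Otherwise one of each sign leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) the inputs are ordered, say $(v,h)\ge(\tilde v,\tilde h)$. The claim is clear if they differ in zero or two coordinates. If they differ in one, then $p(v,h)-p(\tilde v,\tilde h)\in\{b_1,b_2,1-b_1,1-b_2\}$. With this probability the discrepancy leaves to the right, and otherwise it leaves upward. In case (2) the inputs are $(1,0)$ and $(0,1)$, and the outputs agree unless the uniform variable lies between $1-b_1$ and $b_2$.
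\end{proof}

\begin{lemma}\label{lem:square}
For every square $B$ of $m\times m$ vertices,
\[
\PP(\text{both signs occur on the edges incident to }B)\le c^{-m^2}\,\PP(B\text{ contains a collision}).
\]
\end{lemma}

\begin{proof}
A sign leaves a vertex only if it enters it. So on the event on the left, two of the edges entering $B$ are discrepancies of opposite signs. Condition on the values of both copies on all edges entering $B$; these are independent of the uniform variables in $B$. Extend the two edges to up-right routes to the top right corner of $B$, and stop the routes at their first common vertex $u$. They reach $u$ along different edges.

Now update $B$ row by row. When a sign arrives along its route at a vertex other than $u$, either this vertex is a collision, or the next edge of the route gets the same sign with conditional probability at least $c$. Hence, with probability at least $c^{m^2}$, either there is a collision on the way or both signs reach $u$. In the latter case $u$ is a collision.
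\end{proof}

\section{Comparing stationary distributions with the same current}\label{sec:compare}

This section proves the comparison principle.

\begin{prop}\label{prop:compare}
Let $\nu,\nu'$ be extremal stationary distributions with $J(\nu)=J(\nu')$, coupled as in Lemma \ref{lem:coupling}. Then either almost surely $\Delta\ge0$ on all edges, or almost surely $\Delta\le0$ on all edges.
\end{prop}

Let $\ell_z=\{(z+st,t):t\in\ZZ\}$ be the set of vertices at position $z$ in the frame. Let $e_{z,t}$ be the horizontal edge leaving $(z+st,t)$, and $f_{z,t}$ the vertical edge entering it. Thus $e_{z,t}$ leads from $\ell_z$ to $\ell_{z+1}$, and $f_{z,t}$ leads from $\ell_{z+s}$ to $\ell_z$. Define the collision rate and the flux of each sign by
\[
a_z=\PP\big((z,0)\text{ is a collision}\big),\qquad
F_z^\pm=\PP\big(\Delta(e_{z,0})=\pm1\big)-s\,\PP\big(\Delta(f_{z,0})=\pm1\big).
\]
Since $F_z^+-F_z^-=J(\nu)-J(\nu')=0$, we write $F_z$ for both fluxes. The vertex $(z,0)$ has incoming edges $e_{z-1,0},f_{z,0}$ and outgoing edges $e_{z,0},f_{z-s,1}$. So Lemma \ref{lem:local} and stationarity give
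\begin{equation}\label{eq:balance}
F_{z-1}-F_z=\kappa a_z .
\end{equation}
As $|F_z|\le1$, it follows that $\sum_z a_z<\infty$. The next lemma shows that there is no positive flux from $-\infty$.

\begin{lemma}\label{lem:flux}
For every $y\in\ZZ$, we have $F_y\le\sum_{z\le y}a_z$.
\end{lemma}

\begin{proof}
At each vertex that is not a collision, join the incoming discrepancies to the outgoing ones. If there are two, join left to top and bottom to right. This arranges the discrepancies into edge-disjoint up-right \emph{paths} of constant sign, which may touch but do not cross. A path can begin only at a collision, and at most one path of each sign begins there.

For $x<y$, a \emph{crossing from $x$} is a piece of a path that starts with some $e_{x,t'}$, ends with some $e_{y,t}$, and in between visits only vertices of the strip $\ell_{x+1}\cup\dots\cup\ell_y$. Let $\sigma^x_t=\Delta(e_{y,t})$ if $e_{y,t}$ ends a crossing from $x$, and $\sigma^x_t=0$ otherwise. A crossing from $x-1$ contains a crossing from $x$ with the same last edge. Hence $\sigma_t=\lim_{x\to-\infty}\sigma_t^x$ exists, and $(\sigma_t)_{t\in\ZZ}$ is stationary and ergodic.

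\smallskip
\emph{Step 1. For both signs,}
\begin{equation}\label{eq:supply}
\PP(\sigma_0=\pm1)\ge F_y-\sum_{z\le y}a_z .
\end{equation}
Let $R$ be the part of the strip with $0\le t<N$. From each positive discrepancy $e_{y,t}$ with $0\le t<N$, follow its path backward, and stop at a collision in $R$ or at an edge that enters $R$ from outside. Different starting edges lead to different stopping places. The edges entering $R$ are the $e_{x,t'}$ with $0\le t'<N$, the $y-x$ edges $f_{z,0}$ with $x<z\le y$, and, if $s=1$, the $f_{y,t'}$ with $0<t'<N$. If we stop at an edge of the first kind, then $\sigma^x_t=1$. Taking expectations,
\[
N\,\PP\big(\Delta(e_{y,0})=1\big)\le N\sum_{x<z\le y}a_z+N\,\PP(\sigma_0^x=1)+(y-x)+sN\,\PP\big(\Delta(f_{y,0})=1\big).
\]
Divide by $N$, let $N\to\infty$, and then let $x\to-\infty$. This gives \eqref{eq:supply} for the positive sign, and the negative sign is treated identically.

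\smallskip
\emph{Step 2. One of the two probabilities in \eqref{eq:supply} is zero.}
Suppose not. By ergodicity, both signs then appear in $(\sigma_t)$ almost surely. So there is $k\ge1$ with $\delta:=\PP(\sigma_0\sigma_k=-1)>0$. Let $V$ denote the number of sign changes of a finite sequence, with zeros ignored. Then
\begin{equation}\label{eq:lower}
\EE\,V(\sigma_0,\dots,\sigma_{N-1})\ge\delta\lfloor (N-1)/k\rfloor .
\end{equation}
Fix $x<y$. Each nonzero $\sigma_t$ with $0\le t<N$ is the sign of a crossing from $x$. These crossings are edge-disjoint and do not cross each other, so they enter the strip in the order in which they leave it. At most $y-x$ of them enter before time $0$, since each such crossing uses an edge $f_{z,0}$ with $x<z\le y$. The signs of the others form a subsequence of $(\Delta(e_{x,t}))_{0\le t<N}$. Deleting a term does not raise $V$, and lowers it by at most two. Therefore
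\begin{equation}\label{eq:transport}
V(\sigma_0,\dots,\sigma_{N-1})\le V\big(\Delta(e_{x,0}),\dots,\Delta(e_{x,N-1})\big)+2(y-x).
\end{equation}
Let $N$ be a multiple of $m$, and cut the sequence on the right into blocks of length $m$. At most $N/m$ sign changes involve two different blocks. A block has at most $m$ sign changes inside it, and none unless it contains both signs. Take expectations in \eqref{eq:transport}, divide by $N$ and let $N\to\infty$. By \eqref{eq:lower}, and by Lemma \ref{lem:square} for $B=[x,x+m)\times[0,m)$,
\[
\frac\delta k\le\frac1m+\PP(\text{both signs occur on }e_{x,0},\dots,e_{x,m-1})
\le\frac1m+c^{-m^2}m\sum_{|z-x|<m}a_z .
\]
Letting $x\to-\infty$ and then $m\to\infty$ gives $\delta=0$, a contradiction. The two steps together prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
By \eqref{eq:balance}, $F_z$ is non-increasing in $z$, and by Lemma \ref{lem:flux} its limit at $-\infty$ is at most $0$. We claim that its limit at $+\infty$ is at least $0$. For $s=0$ this holds because $F_z$ is a probability. For $s=1$, reflect the picture in the diagonal, $(x,t)\mapsto(t,x)$. This replaces $a_z$ by $a_{-z}$ and $F_z$ by $-F_{-z-1}$. The proof of Lemma \ref{lem:flux} used only the structure of the paths, invariance and ergodicity under $(1,1)$, the inequality of Lemma \ref{lem:square}, and $\sum_z a_z<\infty$. The reflection preserves all of these. So the lemma applies to the reflected picture, which gives the claim.

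Hence $F_z=0$ for all $z$, and by \eqref{eq:balance} there are almost surely no collisions. By Lemma \ref{lem:square}, almost surely at most one sign occurs in the whole plane. By ergodicity, each sign occurs with probability $0$ or $1$.
\end{proof}

\section{The fixed frame and proof of Theorem \ref{thm:fixed}}\label{sec:fixed}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Take $s=0$. We first show that $J:\II_e\to[0,1]$ is injective. Let $\nu,\nu'\in\II_e$ have the same current. By Proposition \ref{prop:compare} we may assume that $\Delta\ge0$. Since $\EE[\Delta(e_{z,0})]=0$, almost surely no edge $e_{z,0}$ is a discrepancy. Lemma \ref{lem:local}(1) gives
\[
0=\PP\big(\Delta(e_{z,0})=1\big)\ge c\,\PP\big(\eta_0(z)\ne\xi_0(z)\big)\qquad\text{for all }z,
\]
so $\nu=\nu'$.

By Lemma \ref{lem:product}, $\mu_\rho\in\II$. Write it as a mixture of elements of $\II_e$. The almost sure limit \eqref{eq:lln} holds under almost every component $\nu$ of this mixture, and then $J(\nu)=\zeta(\rho)$ by bounded convergence. By injectivity there is only one component. Thus $\mu_\rho\in\II_e$ and $J(\mu_\rho)=\zeta(\rho)$. Since $\zeta$ maps $[0,1]$ onto $[0,1]$, injectivity also shows that $\II_e$ has no other elements.
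\end{proof}

\section{Blocking measures and proof of Theorem \ref{thm:moving}}\label{sec:moving}

Take $s=1$. Exchanging occupied and empty edges interchanges $b_1$ and $b_2$, and maps the blocking measures for $q$ to those for $1/q$. So we may assume that $q\ge1$.

\begin{lemma}\label{lem:blocking}
If $q>1$, the elements of $\mfI$ carried by $A$ are exactly the mixtures of the $\mu_{(n)}$.
\end{lemma}

\begin{proof}
Let $\eta_0\in A_n$. The reset points show that almost surely $K_0(x)=1$ far to the left and $K_0(x)=0$ far to the right. Summing \eqref{eq:rule} over $x$ gives $\eta_1\in A_{n+1}$, that is, $\tau\eta_1\in A_n$. So the shifted model preserves each $A_n$. Hence an element of $\mfI$ carried by $A$ stays in $\mfI$ when conditioned on an $A_n$ of positive mass. In particular $\mu_{(n)}\in\mfI$, by Lemma \ref{lem:product}.

With positive probability, an update fills the leftmost hole and leaves in place the finitely many particles to its right. Finitely many such updates lead to a step configuration. Hence the state $\one_{\{x\le n\}}$ is accessible for the shifted model from every state of the countable set $A_n$. It follows that $A_n$ carries only one stationary distribution.
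\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moving}]
Let $\nu\in\mfI_e$. If $\nu$ is translation invariant, then $\nu\in\II$. By Theorem \ref{thm:fixed} it is a mixture of the measures $\mu_\rho\in\mfI$, and by extremality it is one of them.

Otherwise $\nu'=\nu\circ\tau^{-1}$ is a different element of $\mfI_e$ with the same current, and Proposition \ref{prop:compare} applies. The event $\{\eta_t=\xi_t\}$ increases with $t$, so by ergodicity its probability is $0$ or $1$. It is $0$ because $\nu\ne\nu'$. Put $\rho_z=\EE[\eta_0(z)]$, so that $\EE[\xi_0(z)]=\rho_{z+1}$. Since the copies are ordered, $(\rho_z)$ is monotone and
\[
\sum_z|\rho_z-\rho_{z+1}|=\EE\,\#\{z:\eta_0(z)\ne\xi_0(z)\}\ge1 .
\]
So the limits of $\rho_z$ at the two ends are $0$ and $1$, in some order. By \eqref{eq:current} we have $-\rho_z\le J(\nu)\le1-\rho_z$ for all $z$. Hence $J(\nu)=0$, that is, $\EE[K_0(z)]=\rho_z$. Let
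\[
\alpha_z=\PP\big(\eta_0(z)=1,\,K_0(z-1)=0\big),\qquad
\beta_z=\PP\big(\eta_0(z)=0,\,K_0(z-1)=1\big).
\]
By \eqref{eq:rule}, $0=\EE[K_0(z)-\eta_0(z)]=b_2\beta_z-b_1\alpha_z$. Thus $\beta_z=q\alpha_z$, and
\[
(q-1)\alpha_z=\beta_z-\alpha_z=\EE[K_0(z-1)-\eta_0(z)]=\rho_{z-1}-\rho_z .
\]
This is impossible if $q=1$. If $q>1$, it shows that $\rho_z$ decreases from $1$ to $0$ and that $\sum_z(\alpha_z+\beta_z)<\infty$. By the Borel--Cantelli lemma, almost surely $K_0(z-1)=\eta_0(z)$ whenever $|z|$ is large. By \eqref{eq:rule} we then have $\eta_0(z)=K_0(z)=\eta_0(z+1)$ whenever $|z|$ is large. So $\eta_0$ is eventually constant in both directions, and the limits of $\rho_z$ show that $\nu(A)=1$. By Lemma \ref{lem:blocking} and extremality, $\nu=\mu_{(n)}$ for some $n$.

Conversely, each measure listed in the theorem lies in $\mfI$. It is therefore a mixture of elements of $\mfI_e$, all of which are on the list. But it is carried by a set that is null for every other measure on the list. For $\mu_{(n)}$ take $A_n$, and for $\mu_\rho$ take the configurations with density $\rho$ on both half-lines. So the mixture is trivial, and the measure is extremal.
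\end{proof}

\appendix
\section{Stationarity of the product measures}\label{sec:product}

\begin{lemma}\label{lem:product}
We have $\mu_*\in\mfI$, and $\mu_\rho\in\II\cap\mfI$ for all $\rho\in[0,1]$. If $\eta_0\sim\mu_\rho$, then almost surely
\begin{equation}\label{eq:lln}
\lim_{n\to\infty}\frac1n\sum_{x=1}^nK_0(x)=\zeta(\rho):=\frac{(1-b_1)\rho}{(1-b_1)\rho+(1-b_2)(1-\rho)} .
\end{equation}
\end{lemma}

\begin{proof}
Let the bottom and left inputs $(v,h)$ of a vertex be independent, and let $\alpha$ and $\beta$ be the probabilities that $(v,h)$ equals $(1,0)$ and $(0,1)$. The top and right outputs $(v',h')$ satisfy $v'+h'=v+h$, and they equal $(1,0)$ with probability $b_1\alpha+(1-b_2)\beta$. Therefore
\[
(v',h')\overset{d}{=}(v,h)\ \text{ if }(1-b_1)\alpha=(1-b_2)\beta,\qquad
(v',h')\overset{d}{=}(h,v)\ \text{ if }b_1\alpha=b_2\beta .
\]
The first condition holds when $(v,h)$ has means $(\rho,\zeta(\rho))$. The second holds when it has means $(r_x,r_{x-1})$.

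Let $\eta_0\sim\mu_\rho$ (respectively $\mu_*$). Start the recursion \eqref{eq:rule} at $x_0$ from an independent Bernoulli variable $K_0(x_0)$ with mean $\zeta(\rho)$ (respectively $r_{x_0}$). By induction on $x>x_0$, the variables $\eta_1(x_0+1),\dots,\eta_1(x),K_0(x)$ are independent, with means $\rho,\dots,\rho,\zeta(\rho)$ (respectively $r_{x_0},\dots,r_{x-1},r_x$). Let $x_0\to-\infty$ and use Section \ref{sec:infinite}. In the second case we get $\tau\eta_1\sim\mu_*$. In the first case we get $\eta_1\sim\mu_\rho$, hence also $\tau\eta_1\sim\mu_\rho$, and $\EE[K_0(x)]=\zeta(\rho)$. Finally, in this case $K_0$ is a translation equivariant function of the i.i.d.\ sequence $(\eta_0(x),U_0(x))_{x\in\ZZ}$, so \eqref{eq:lln} follows from Birkhoff's ergodic theorem.
\end{proof}

\end{document}
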